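\documentclass[10pt]{amsart}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\overline M}
\newcommand{\ba}{\mathbf a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Purity and freedom for all reflection groups and all weights]{Purity and freedom for Brown's moduli spaces: all reflection groups and all weights}
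\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alm--Petersen and Dupont--Vallette proved that the $k$th cohomology of Brown's moduli space $M_{0,n}^\delta$ is pure of weight $2k$, or equivalently that the gravity operad is free as a nonsymmetric operad. We find the exact range of this theorem in two families containing $M_{0,n}^\delta$. For the analogous space attached to an irreducible finite reflection group, purity and freedom hold, over the integers, if and only if the group is not of type $E_6$, $E_7$ or $E_8$. For the weighted spaces of Alm and Petersen, we disprove their suggestion that purity holds for all weights, and we give a necessary and sufficient condition on the weights. Adding a locus of codimension two restores purity in all cases, and this yields a formula for the mixed Hodge numbers of every weighted space.
\end{abstract}

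\maketitle

\section*{Introduction}

Place the labels $1,\dots,n$ on the sides of a polygon. Brown's moduli space $M_{0,n}^\delta$ is the open subset of $\MM_{0,n}$ consisting of the stable curves in which each node cuts the labels into two intervals. It was introduced in \cite{Brown} to study period integrals and multiple zeta values. Alm and Petersen \cite{AP}, and independently Dupont and Vallette \cite{DV}, proved that $H^k(M_{0,n}^\delta,\Q)$ is pure of weight $2k$. They also showed that this is equivalent to the freedom of Getzler's gravity operad \cite{Getzler} as a nonsymmetric operad. In top degree this is the theorem of Salvatore and Tauraso on the Lie operad \cite{ST}.

All (co)homology below has integer coefficients unless we say otherwise. We call a smooth complex variety \emph{pure} if, for every $k$, its $H^k$ is torsion-free and pure of weight $2k$. We write $\Gr_w$ for the weight $w$ graded piece of rational cohomology. Freedom makes sense for any smooth variety with a normal crossing boundary: it asks that the homology of the strata be freely generated under the maps dual to Poincar\'e residues (Definition \ref{def:free}).

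Brown's space belongs to two natural families. We decide, for every member of both, whether it is pure.

The first family is indexed by irreducible finite real reflection groups $W$. Let $M_W$ be the projectivized complement of the complexified reflection arrangement, and let $\MM_W$ be its minimal wonderful compactification \cite{DCP}. Let $M_W^\delta\subset \MM_W$ be obtained by deleting all boundary divisors except those indexed by connected subdiagrams of the Coxeter diagram. The remaining divisors correspond to the facets of the closure of the fundamental chamber, which is a graph associahedron \cite{CD}. In type $A_{n-2}$ we recover $M_{0,n}^\delta$.

\begin{thm}\label{thm:one}
The following are equivalent:
\begin{enumerate}
\item $M_W^\delta$ is pure;
\item $M_W^\delta$, with its boundary $M_W^\delta\setminus M_W$, is free;
\item $W$ is not of type $E_6$, $E_7$ or $E_8$.
\end{enumerate}
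When these hold, all closed boundary strata are pure, and $H_k(M_W^\delta)$ has a basis indexed by an explicit family of $(k+1)$-element sets of positive roots. In the three excluded types, $\Gr_8H^5(M_W^\delta)\neq0$.
\end{thm}

The second family comes from Hassett's spaces of weighted pointed curves \cite{Hassett}. Let $\ba=(a_1,\dots,a_n)$ with $0<a_i\le1$ and $\sum a_i>2$. A set of labels is \emph{small} if its total weight is at most $1$, and \emph{large} otherwise. Alm and Petersen define $M_{0,\ba}^\delta\subset\MM_{0,\ba}$ by two conditions: each node cuts the labels into two intervals, and each set of coinciding markings is contained in a small interval. They prove rational purity when some $a_i$ equals $1$, and suggest that this hypothesis is unnecessary \cite[\S3.11]{AP}.

Write $[i,j]$ for the interval running from $i$ to $j$ in the positive direction, endpoints included. A \emph{small triangle} is a set of three labels $i,j,k$, in this cyclic order, such that $[i,j]$, $[j,k]$ and $[k,i]$ are all small.

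\begin{thm}\label{thm:two}
The space $M_{0,\ba}^\delta$ is pure if and only if $\ba$ has no small triangle. The dimension of $\Gr_4H^3(M_{0,\ba}^\delta)$ is the number of small triangles.
\end{thm}

There are no small triangles if some $a_i=1$, or if $\sum a_i\ge3$. On the other hand, $(\frac23,\frac16,\frac23,\frac16,\frac23,\frac16)$ has one, so the suggestion is false as stated. It becomes true after a small change of definition. Call two labels $i,j$ \emph{close} if $[i,j]$ or $[j,i]$ is small. Define $M^+_{0,\ba}\supseteq M^\delta_{0,\ba}$ by keeping the condition on nodes, but requiring only that coinciding markings be pairwise close.

\begin{thm}\label{thm:three}
For every $\ba$, the space $M^+_{0,\ba}$ is pure, and so is each locus in it on which prescribed markings coincide. With the divisor of nodal curves as boundary, $M^+_{0,\ba}$ is free.
\end{thm}

From this we deduce a formula for all mixed Hodge numbers of $M_{0,\ba}^\delta$, pure or not (Theorem \ref{thm:formula}).

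Several ideas are taken from earlier work. The use of broken circuits to prove freedom, and the induction by wall-crossing, come from \cite{AP}. Leading terms were used to prove freedom of nonsymmetric operads in \cite{ST,Dotsenko}. The relation between nested sets and broken circuits is studied in \cite{DCP2}, and operad-like structures on all wonderful models in \cite{Coron}. Our model for the homology of an arrangement is familiar from tropical geometry \cite{Zharkov}. The arguments of \cite{AP,DV} use polygons and chords, and the wall-crossing in \cite{AP} uses a point of weight $1$ at infinity; the work here consists in doing without them. A different generalization of Brown's space to other Dynkin types is given by the cluster configuration spaces of \cite{AHL}, about which we prove nothing.

\subsection*{Outline of the paper}
Section \ref{sec:freedom} relates purity to freedom, and gives a criterion for both that applies to any hyperplane arrangement. Section \ref{sec:roots} verifies the criterion for root systems not of type $E$, and constructs an impure class in type $E$ from the subsystem $3A_2\subset E_6$. Section \ref{sec:weights} treats weighted curves. It depends only on \S\ref{ss:pairs}.

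\section{Freedom}\label{sec:freedom}

\subsection{Free pairs}\label{ss:pairs}
Let $X$ be a smooth variety and $D=\bigcup_{b\in\cB}D_b$ a strict normal crossing divisor. For $N\subseteq\cB$ put
\[
D_N=\bigcap_{b\in N}D_b,\qquad U_N=D_N\setminus\bigcup_{b\notin N}D_b,\qquad U=U_\emptyset=X\setminus D.
\]
For $N\subseteq N'$ there is a \emph{tube map} $H_k(U_{N'})\to H_{k+|N'\setminus N|}(U_N)$, dual to the iterated Poincar\'e residue. It replaces a cycle by a small torus bundle over it. These maps are well defined and transitive up to sign.

\begin{defn}\label{def:free}
The pair $(X,D)$ is \emph{free} if there are graded subgroups $P_N\subseteq H_\bullet(U_N)$ such that, for every $N$, the tube maps give an isomorphism $\bigoplus_{N'\supseteq N}P_{N'}\to H_\bullet(U_N)$.
\end{defn}

\begin{lem}\label{lem:gysin}
Let $Y\subset X$ be a smooth divisor, with $X$ and $Y$ pure. Then $X\setminus Y$ is pure, and there are exact sequences
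\[
0\to H^k(X)\to H^k(X\setminus Y)\to H^{k-1}(Y)(-1)\to0 .
\]
\end{lem}

\begin{proof}
The Gysin map $H^{k-2}(Y)(-1)\to H^k(X)$ goes from weight $2k-2$ to a torsion-free group of weight $2k$, so it vanishes.
\end{proof}

Filtering $X$ by the open sets $\bigcup_{|N|\le p}U_N$ gives a spectral sequence of mixed Hodge structures
\begin{equation}\label{eq:ss}
E^1_{p,q}=\bigoplus_{|N|=p}H_{q-p}(U_N)(p)\implies H_{p+q}(X),
\end{equation}
in which $d^1$ is an alternating sum of tube maps. If all $U_N$ are pure, the $q$th row has weight $-2q$. The sequence then degenerates rationally at $E^2$, and $E^2_{p,q}\otimes\Q$ is dual to $\Gr_{2q}H^{p+q}(X)$.

The next statement is a general form of the equivalence between purity and freedom found in \cite{AP,DV}.

\begin{prop}\label{prop:equiv}
All $D_N$ are pure if and only if all $U_N$ are pure and $(X,D)$ is free. In that case the admissible choices of $P_N$ are exactly the graded subgroups that map isomorphically onto $H_\bullet(D_N)$.
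\end{prop}

\begin{proof}
Suppose that all $D_N$ are pure. We show by induction on $|\cB|$ that $U$ is pure, that $H_\bullet(U)\to H_\bullet(X)$ is onto, and that $\bigoplus P_N\to H_\bullet(U)$ is an isomorphism for any lifts $P_N$ of the groups $H_\bullet(D_N)$. Applied to every $D_N$, this gives freedom.

Fix $b\in\cB$. The induction hypothesis applies to $X$ with the divisors $D_c$, $c\ne b$, and to $D_b$ with the divisors $D_b\cap D_c$. Their open strata are $U'=U\cup U_{\{b\}}$ and $U_{\{b\}}$. By Lemma \ref{lem:gysin}, $U$ is pure and
\[
0\to H_{k-1}(U_{\{b\}})\to H_k(U)\to H_k(U')\to0
\]
is exact. The sum of the $P_N$ with $b\in N$ maps isomorphically to the left-hand term. Tube maps commute with open inclusions, so the sum of the others maps isomorphically to the right-hand term.

Conversely, if the pair is free, then $E^1$ is the direct sum over all $N$ of $P_N$ tensored with the augmented chain complex of the simplex on $N$. So $E^2$ is $P_\emptyset$, placed in the column $p=0$, and $P_\emptyset\to H_\bullet(X)$ is an isomorphism. Hence $H^\bullet(X)$ embeds in $H^\bullet(U)$, which is pure. The same applies to each $D_N$.
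\end{proof}

For $X=M_{0,n}^\delta$ the strata are products indexed by planar trees, and the tube maps are the compositions in the gravity operad. We may take each $P_N$ to be a tensor product over the vertices of the tree. Definition \ref{def:free} then says that the gravity operad is free as a nonsymmetric operad.

\subsection{Homology of an arrangement}
Let $A$ be a finite nonempty family of nonzero linear forms spanning the dual of a complex vector space. Proportional forms are allowed. Let $U(A)$ be the projectivized complement of their kernels. It is pure, and its cohomology is generated by logarithmic $1$-forms \cite[Chapter 5]{OT}.

Let $\Lambda$ be the exterior algebra over $\Z$ on generators $e_a$, $a\in A$. It has a basis of monomials $e_S$, $S\subseteq A$. Put $\sigma_G=\sum_{a\in G}e_a$. The forms in $A$ embed $U(A)$ in the torus $\TT(A)=(\C^*)^A/\C^*$, and this embedding is injective on homology. Multiplication by $\sigma_A$ identifies $H_\bullet(\TT(A))$, the exterior algebra of $\Z^A/\Z\sigma_A$, with $\sigma_A\wedge\Lambda$. Let
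\[
F(A)\subseteq\sigma_A\wedge\Lambda
\]
be the image of $H_\bullet(U(A))$. Homological degree $k$ corresponds to exterior degree $k+1$.

Fix a total order on $A$, and write $\spn{S}$ for the linear span of $S$. A subset $S\subseteq A$ is \emph{nbc} if, for every nonempty $S'\subseteq S$, the largest element of $A\cap\spn{S'}$ belongs to $S'$. This is the usual condition of containing no broken circuit, where a circuit is broken by removing its largest element. Order monomials by declaring $e_S>e_{S'}$ if the largest element of the symmetric difference lies in $S$.

\begin{lem}\label{lem:nbc}
If $e_S$ occurs in an element of $F(A)$, then $S$ is nonempty and linearly independent. The group $F(A)$ has a basis with leading terms $\pm e_S$, where $S$ runs over the nbc sets containing $\max A$.
\end{lem}

\begin{proof}
For $S=\{a_0,\dots,a_k\}$, the coefficient of $e_S$ is given, up to sign, by pairing with $\omega_S=\bigwedge_{j=1}^k\frac1{2\pi i}\,d\log(a_j/a_0)$. This form vanishes if $S$ is dependent. The $\omega_S$ with $S$ nbc and containing $\max A$ form a basis of $H^\bullet(U(A))$, and the Orlik--Solomon relations express any other $\omega_S$ as an integer combination of basis elements indexed by larger monomials \cite[Chapters 3 and 5]{OT}. Take the dual basis.
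\end{proof}

\subsection{Wonderful models}
A \emph{flat} is a subset $G\subseteq A$ with $G=A\cap\spn G$. A nonempty flat is \emph{irreducible} if it is not the union of two nonempty subsets whose spans meet only in $0$. Assume that $A$ is irreducible and contains no proportional forms. We recall the following from \cite[\S\S1--4]{DCP}.

The minimal wonderful model is a smooth projective compactification of $U(A)$. Its boundary is a strict normal crossing divisor, with one component $D_G$ for each irreducible flat $G\ne A$. The order of $a/a'$ along $D_G$ is $1$, $-1$ or $0$ according as $G$ contains only $a$, only $a'$, or both or neither. The intersection $D_N$ is nonempty exactly when $N$ is \emph{nested}, meaning that any pairwise incomparable members of $N$ are the irreducible components of a flat.

Let $N$ be nested. For $G\in N\cup\{A\}$, let $G^-$ be the union of the members of $N$ properly contained in $G$. The \emph{layer} of $G$ is the set $A_G=G\setminus G^-$, regarded as a family of nonzero elements of $\spn G/\spn{G^-}$. The layers partition $A$, and
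\[
U_N\cong\prod_{G\in N\cup\{A\}}U(A_G).
\]
The ratio of two forms in the same layer is invertible along $U_N$, and restricts to the corresponding ratio on $U(A_G)$.

\begin{lem}\label{lem:tube}
The tube map $H_\bullet(U_N)\to H_\bullet(U(A))=F(A)$ is injective, with image
\[
F_N=\bigwedge_{G\in N\cup\{A\}}F(A_G).
\]
The tube over a point is $\pm\bigwedge_{G\in N\cup\{A\}}\sigma_G$.
\end{lem}

\begin{proof}
The kernel of the projection $\TT(A)\to\TT_N=\prod_G\TT(A_G)$ is a torus, and the $\sigma_G$, $G\in N$, are a basis of its cocharacters. Choose characters $u_G$ of $\TT(A)$ dual to them, so that $\TT(A)\cong(\C^*)^N\times\TT_N$. The embedding of $U(A)$ extends to a map from a neighbourhood of $U_N$ to $\C^N\times\TT_N$. Here $u_G$ is a local equation of $D_G$, and $U_N\to\TT_N$ is the product of the standard embeddings. So the tube over a class $c$ is sent to $\pm\bigwedge_{G\in N}\sigma_G\wedge\tilde c$, where $\tilde c$ is any lift to $\TT(A)$ of the image of $c$ in $H_\bullet(\TT_N)$. Now multiply by $\sigma_A$, note that $\bigwedge_{G\in N\cup\{A\}}\sigma_G=\pm\bigwedge_{G\in N\cup\{A\}}\sigma_{A_G}$, and use the K\"unneth formula.
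\end{proof}

By transitivity, all tube maps become inclusions $F_{N'}\subseteq F_N$, up to sign. Let $\cS_N$ be the set of all $S\subseteq A$ that meet each layer $A_G$ in an nbc subset of that layer containing $\max A_G$. If $N$ is not nested, put $F_N=0$ and $\cS_N=\emptyset$. By Lemmas \ref{lem:nbc} and \ref{lem:tube}, $F_N$ has a basis with leading terms $\pm e_S$, $S\in\cS_N$. In particular $\cS_{N'}\subseteq\cS_N$ whenever $N\subseteq N'$.

\begin{thm}\label{thm:criterion}
Let $\cB$ be a set of irreducible flats other than $A$. Let $X$ be the complement, in the wonderful model, of the divisors $D_G$ with $G\notin\cB$. Suppose that for some total order on $A$,
\begin{equation}\label{eq:crit}
\bigcap_{G\in N}\cS_{\{G\}}\subseteq\cS_N\qquad\text{for all nonempty }N\subseteq\cB.
\end{equation}
Then $(X,X\setminus U(A))$ is free and all its closed strata are pure. The group $H_k(X)$ has a basis indexed by the $(k+1)$-element sets in $\cS_\emptyset\setminus\bigcup_{G\in\cB}\cS_{\{G\}}$.
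\end{thm}

\begin{proof}
For $S\in\cS_\emptyset$ put $N(S)=\{G\in\cB:S\in\cS_{\{G\}}\}$. By \eqref{eq:crit}, $S\in\cS_N$ if and only if $N\subseteq N(S)$. Choose $v_S\in F_{N(S)}$ with leading term $e_S$. For a given $N$, the elements $v_S$ with $N(S)\supseteq N$ lie in $F_N$, and their leading terms run exactly through $\cS_N$. They therefore form a basis of $F_N$. Let $P_N$ be spanned by the $v_S$ with $N(S)=N$, and apply Proposition \ref{prop:equiv}.
\end{proof}

\section{Roots}\label{sec:roots}

\subsection{The space $M_W^\delta$}
Let $\Phi$ be a root system for the irreducible group $W$, with simple roots $\Pi$, and take $A=\Phi^+$. The flats are the sets $\Psi^+=\Psi\cap\Phi^+$, where $\Psi$ is the intersection of $\Phi$ with a subspace. Such a $\Psi$ is a root system, called \emph{parabolic}, and the two meanings of irreducibility agree. For $T\subseteq\Pi$ put $\Phi_T=\Phi\cap\spn T$. The \emph{support} of a root is the set of simple roots that occur in it.

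Let $\cB$ be the set of nonempty connected subsets $J\subsetneq\Pi$, each identified with the flat $\Phi_J^+$. The corresponding variety $X$ of Theorem \ref{thm:criterion} is $M_W^\delta$. Call two members of $\cB$ \emph{compatible} if one contains the other or they are orthogonal. A subset of $\cB$ is nested exactly when its members are pairwise compatible.

In the \emph{classical} types $A_{n-1}$, $B_n$, $D_n$ we use the usual coordinates $\eps_1,\dots,\eps_n$. Thus $\alpha_a=\eps_a-\eps_{a+1}$ for $a<n$, while $\alpha_n=\eps_n$ in type $B_n$ and $\alpha_n=\eps_{n-1}+\eps_n$ in type $D_n$.

\subsection{Ordering the roots}
Choose a total order $\prec$ on $\Phi^+$ such that:
\begin{itemize}
\item $\beta\prec\gamma$ whenever the support of $\beta$ is strictly contained in that of $\gamma$;
\item in types $B_n$ and $D_n$, $\eps_a+\eps_b\prec\eps_a+\eps_c$ whenever $a<b<c<n$.
\end{itemize}
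The second rule only compares roots with equal support, so such an order exists. Let $\theta_J$ be the largest element of $\Phi_J^+$. It need not be the highest root of $\Phi_J$. Say that $\beta\in\Phi^+\setminus\Phi_J$ is \emph{$J$-maximal} if no larger positive root is congruent to $\beta$ modulo $\spn J$.

\begin{lem}\label{lem:order}
\begin{enumerate}
\item If $\Psi$ is irreducible and parabolic, the support of $\max\Psi^+$ contains the support of every root of $\Psi$. In particular $\theta_J$ has support $J$ when $J$ is connected.
\item If $J,K\in\cB$ are not compatible, then $\theta_K$ lies outside $\Phi_J$ and is not $J$-maximal.
\item In a classical type, let $J=\{\alpha_f,\dots,\alpha_{l-1}\}$ with $l<n$. Then a $J$-maximal root does not involve any $\eps_c$ with $f<c<l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Some root in $\Psi^+$ involves all simple roots of $\Psi$. Its support is the union of the supports of all roots of $\Psi$, and a root with smaller support precedes it.

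(2) Since $K\not\subseteq J$, we have $\theta_K\notin\Phi_J$. Some $\alpha\in J\setminus K$ is adjacent to $K$. Reflecting $\theta_K$ in $\alpha$ adds a positive multiple of $\alpha$, which enlarges the support.

(3) A positive root involving $\eps_c$ has one of the forms $\eps_c$, $\eps_c\pm\eps_b$ with $b>c$, or $\eps_a\pm\eps_c$ with $a<c$. In the first two cases replace $\eps_c$ by $\eps_f$, and in the last case by $\eps_l$. This gives a congruent root. Its support is strictly larger, except when we pass from $\eps_a+\eps_c$ to $\eps_a+\eps_l$, where the second rule applies.
\end{proof}

For $T\subseteq\Pi$, call a subset $S\subseteq\Phi^+\setminus\Phi_T$ \emph{$T$-nbc} if, for each nonempty $S'\subseteq S$, the largest positive root in $\spn{T\cup S'}\setminus\Phi_T$ belongs to $S'$. Every element of a $J$-nbc set is $J$-maximal.

Let $N\subseteq\cB$ be nested, and for $K\in N\cup\{\Pi\}$ let $K^-\subsetneq K$ be the union of the members of $N$ properly contained in $K$. The layer of $K$ is $\Phi_K^+\setminus\Phi_{K^-}$, and its largest element is $\theta_K$. Hence $S\in\cS_N$ if and only if, for all $K\in N\cup\{\Pi\}$,
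\begin{equation}\label{eq:SN}
\theta_K\in S\qquad\text{and}\qquad(S\cap\Phi_K)\setminus\Phi_{K^-}\text{ is $K^-$-nbc.}
\end{equation}

\subsection{Proof of purity}
The following lemma is the only place where we exclude type $E$.

\begin{lem}\label{lem:key}
Suppose that $W$ is not of type $E$. Let $T\subsetneq\Pi$ have connected components $J_1,\dots,J_m$. Let $S$ be an nbc set such that, for every $i$, we have $\theta_{J_i}\in S$ and $S\setminus\Phi_{J_i}$ is $J_i$-nbc. Then $S\setminus\Phi_T$ is $T$-nbc.
\end{lem}

\begin{proof}
Let $S'\subseteq S\setminus\Phi_T$ be nonempty, and let $\gamma$ be the largest positive root in $\spn{T\cup S'}\setminus\Phi_T$. We must show that $\gamma\in S'$. Let $\Psi$ be the irreducible component of $\Phi\cap\spn{T\cup S'}$ containing $\gamma$. By Lemma \ref{lem:order}(1), $\max\Psi^+$ is not in $\Phi_T$, so it equals $\gamma$. Each $J_i$, and each element of $S'$, either lies in $\Psi$ or is orthogonal to it. After discarding those of the second kind, we may assume that $\spn{T\cup S'}=\spn\Psi$. Put
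\[
R=S'\cup\{\theta_{J_1},\dots,\theta_{J_m}\}\subseteq S.
\]

It suffices to find $J\in\{\emptyset,J_1,\dots,J_m\}$ with $\gamma\in\spn{J\cup R}$. Indeed, $\gamma$ is then the largest positive root in $\spn{J\cup R}\setminus\Phi_J$. Since $R\setminus\Phi_J$ is a nonempty subset of the $J$-nbc set $S\setminus\Phi_J$, it contains $\gamma$. As $\gamma\notin\Phi_T$, we get $\gamma\in S'$.

If $W$ has rank at most $4$, then at most one $J_i$ has more than one element, because the Coxeter diagram is connected. Let $J$ be this component, or $\emptyset$ if there is none. Then $\spn{J\cup R}=\spn\Psi$.

Otherwise $W$ is classical. Among the $J_i$ with more than one element, at most one involves the coordinate $\eps_n$. (In type $D_n$ such a component must contain $\alpha_{n-2}$.) Let $J$ be this component, or $\emptyset$ if there is none. Every other $J_i$ with more than one element has the form $\{\alpha_f,\dots,\alpha_{l-1}\}$ with $l<n$, and then $\theta_{J_i}=\eps_f-\eps_l$. Define a linear map $p$ by sending $\eps_c$ to $\eps_f$ for each such component and each $f<c<l$, and fixing all other coordinate vectors. Then $p$ maps each such $\spn{J_i}$ to $\spn{\theta_{J_i}}$, and fixes the remaining elements of $T$. The elements of $S'$ are $J_i$-maximal by hypothesis, and $\gamma$ is $J_i$-maximal because $\gamma=\max\Psi^+$. By Lemma \ref{lem:order}(3), $p$ fixes all of them. Hence
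\[
\gamma=p(\gamma)\in p\spn{T\cup S'}=\spn{J\cup R}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:positive}
If $W$ is not of type $E$, then the order $\prec$ satisfies \eqref{eq:crit}.
\end{thm}

\begin{proof}
Let $N\subseteq\cB$ be nonempty, and let $S\in\cS_{\{J\}}$ for all $J\in N$. Then $S\in\cS_\emptyset$, so $S$ is nbc and contains $\theta_\Pi$. For each $J\in N$ it contains $\theta_J$, and $S\setminus\Phi_J$ is $J$-nbc. By Lemma \ref{lem:order}(2), the members of $N$ are pairwise compatible. For $K\in N\cup\{\Pi\}$, the components of $K^-$ are members of $N$. Lemma \ref{lem:key} with $T=K^-$ now gives \eqref{eq:SN}.
\end{proof}

\begin{ex}
For a pure variety of dimension $d$, the Hodge--Deligne polynomial is $\sum_k(-1)^kb_kq^{d-k}$, where $q$ is the class of $\A^1$. So the Betti numbers $b_k$ can be found by adding up the strata. In type $H_3$ the strata of the pentagon give
\[
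(q-5)(q-9)+3(q-5)+(q-2)+(q-4)+5=q^2-9q+29,
\]
and the Betti numbers of $M_W^\delta$ are $1,9,29$. In type $B_3$ they are $1,3,6$.
\end{ex}

\subsection{Type $E$}
\begin{thm}\label{thm:E}
If $W$ has type $E_6$, $E_7$ or $E_8$, then $\Gr_8H^5(M_W^\delta)\ne0$.
\end{thm}

\begin{proof}
Let $\Pi_6=\{\alpha_1,\dots,\alpha_6\}\subseteq\Pi$ be the subdiagram of type $E_6$, numbered so that $\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6$ form a path and $\alpha_2$ is joined to $\alpha_4$. Its highest root is $\theta=\alpha_1+2\alpha_2+2\alpha_3+3\alpha_4+2\alpha_5+\alpha_6$. Put
\[
J=\{\alpha_1,\alpha_3\},\qquad K=\{\alpha_5,\alpha_6\},\qquad L=\{\alpha_2,\ \theta-\alpha_2,\ \theta\}.
\]
The planes $\spn J$, $\spn K$, $\spn L$ are mutually orthogonal, and the roots in them form the subsystem $3A_2$. Recall the corresponding decomposition
\[
\mathfrak e_6=\mathfrak{sl}_3^{\oplus3}\oplus(\mathbf3\otimes\mathbf3\otimes\mathbf3)\oplus(\bar{\mathbf3}\otimes\bar{\mathbf3}\otimes\bar{\mathbf3}).
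\]
It shows that each of the other $54$ roots of $E_6$ projects, in each plane, to a weight of $\mathbf3$ or $\bar{\mathbf3}$. Such a weight is nonzero and not proportional to a root of that plane. Hence, for every $\kappa\in\Phi_K^+$, the set $\Phi_J^+\cup\{\kappa\}\cup L$ is a flat with these three components. So $\{\Phi_J^+,\{\kappa\},L,\{\theta\}\}$ is nested in the full wonderful model, and by Lemma \ref{lem:tube},
\[
\sigma_A\wedge\sigma_{\Phi_J^+}\wedge e_\kappa\wedge\sigma_L\wedge e_\theta\in F_{\{J\}}.
\]
Summing over $\kappa$, we see that
\[
z=\sigma_A\wedge\sigma_{\Phi_J^+}\wedge\sigma_{\Phi_K^+}\wedge\sigma_L\wedge e_\theta
\]
lies in $F_{\{J\}}$. Exchanging the roles of $J$ and $K$, it also lies in $F_{\{K\}}$. So $(z,-z)\in F_{\{J\}}\oplus F_{\{K\}}$ is a cycle in the term $E^1_{1,4}$ of \eqref{eq:ss}. We show that no nonzero multiple of it is a boundary.

Let $\beta=\alpha_1+\dots+\alpha_6$ and
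\[
S=\{\beta,\ \alpha_1+\alpha_3,\ \alpha_5+\alpha_6,\ \theta-\alpha_2,\ \theta\}.
\]
The coefficient of $e_S$ in $z$ is the determinant of a unitriangular matrix, so it is $\pm1$. The $J$-component of any boundary lies in the sum of the groups $F_{\{I,J\}}$, where $I\in\cB\setminus\{J\}$ is compatible with $J$. It is thus enough to show that $e_S$ occurs in none of these groups. By Lemmas \ref{lem:nbc} and \ref{lem:tube}, a monomial that occurs in $F_{\{I,J\}}$ meets every layer in a nonempty set that is independent in that layer. The roots $\beta$, $\theta-\alpha_2$ and $\theta$ all have support $\Pi_6$. There are three cases.
\begin{itemize}
\item If $K\not\subseteq I$, then $S$ misses the layer of $I$. Indeed, the only element of $S$ that can lie in $\Phi_I$ is $\alpha_1+\alpha_3$, and then $J\subsetneq I$.
\item If $\Pi_6\subseteq I$, then $S$ misses the layer of $\Pi$.
\item Otherwise $\beta$, $\theta-\alpha_2$ and $\theta$ lie in the layer of $\Pi$. They are dependent there, since $K\subseteq I$ and $\spn{\Pi_6}/\spn{J\cup K}$ has dimension two.
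\end{itemize}
Therefore $E^2_{1,4}\otimes\Q\ne0$, and this group is dual to $\Gr_8H^5(M_W^\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Outside type $E$, apply Theorems \ref{thm:positive} and \ref{thm:criterion}. In type $E$ the space is not pure, by Theorem \ref{thm:E}. Its open strata are pure, so it is not free, by Proposition \ref{prop:equiv}.
\end{proof}

\begin{rem}
The analogue of the Salvatore--Tauraso theorem survives in type $E$. If $S\in\cS_{\{J\}}$ has $|\Pi|$ elements, then $S\cap\Phi_J$ spans $\spn J$. For such $S$, the proof of Lemma \ref{lem:key} works in every type with $R=S'\cup(S\cap\Phi_T)$ and $J=\emptyset$. So the decomposition of Definition \ref{def:free} exists in the top degree homology of the strata, for every $W$. We have not computed the full cohomology in type $E$.
\end{rem}

\section{Weights}\label{sec:weights}

\subsection{Hassett's spaces}
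The smooth projective variety $\MM_{0,\ba}$ parametrizes nodal curves of genus zero with smooth marked points $x_1,\dots,x_n$, subject to two conditions. Every set of coinciding markings is small. On each component, the number of nodes plus the total weight of the markings exceeds $2$. We use the following facts from \cite[\S\S2, 4, 5]{Hassett}; see also \cite[\S\S3.2--3.4]{AP}.

\begin{itemize}
\item[(H1)] The space depends only on which subsets are small. Nodal curves form a strict normal crossing divisor, whose components correspond to splittings of the labels into two large sets. Its closed strata are products of Hassett spaces, in which the branches of the nodes have weight $1$.
\item[(H2)] For a partition $\pi$ of the labels, let $\Delta_\pi$ be the locus where markings in the same block coincide. It is empty if some block is large. Otherwise it is the Hassett space for the weights of the blocks. We write $\Delta_I$ when $I$ is the only block with more than one element.
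\item[(H3)] Suppose that $a_i'\le a_i$ for all $i$, and that exactly one subset $I$ is large for $\ba$ and small for $\ba'$. Then the reduction map $\rho\colon\MM_{0,\ba}\to\MM_{0,\ba'}$ is the blow-up along $\Delta_I$. Its exceptional divisor $D_I$ consists of the curves having a component with one node and with exactly the markings in $I$. The map contracts this component, and leaves curves outside $D_I$ unchanged. The strict transform of $\Delta_{\{i,j\}}$ is $\Delta_{\{i,j\}}$.
\end{itemize}

Put $X_\pi(\ba)=\Delta_\pi\cap M^+_{0,\ba}$. This variety is smooth, and irreducible if nonempty.

\subsection{Close markings}
For $i\neq j$, the intervals $[i,j]$ and $[j,i]$ cannot both be small. Let $\Gamma(\ba)$ be the graph on $\{1,\dots,n\}$ whose edges are the pairs that are \emph{not} close.

\begin{lem}\label{lem:close}
Let $S$ be a set of pairwise close labels.
\begin{enumerate}
\item The set $S$ is small.
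\item It is contained in a small interval if and only if it contains no small triangle.
\end{enumerate}
Moreover, $\Gamma(\ba)$ is connected and not bipartite.
\end{lem}

\begin{proof}
Cut a circle of length $w=\sum a_i>2$ into consecutive closed arcs of lengths $a_1,\dots,a_n$.

(1) Let $\Sigma$ be the union of the arcs indexed by $S\neq\emptyset$. It has diameter at most $1$, so its distance from the antipodal set $-\Sigma$ is at least $w/2-1>0$. The complement of $\Sigma\cup-\Sigma$ therefore contains two gaps of at least this length. Hence $2\sum_{i\in S}a_i+(w-2)\le w$.

(2) Write $i\to j$ if $[i,j]$ is small. This makes $S$ a tournament, and $S$ lies in a small interval exactly when the tournament has a source. A small triangle has no source, so it lies in no small interval. Conversely, a tournament without a source contains a cycle $i\to j\to k\to i$. Then $k\notin[i,j]$, since otherwise $i\to k$. So $\{i,j,k\}$ is a small triangle.

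If $\Gamma(\ba)$ were bipartite, the labels would be a union of two small sets by (1), contradicting $w>2$. Finally, the antipode of the common endpoint of the arcs $i$ and $i+1$ lies on some arc $j$. This $j$ is joined to both $i$ and $i+1$, so the graph is connected.
\end{proof}

\subsection{Configurations indexed by a graph}
For a simple graph $\Gamma$, let $\Conf(\Gamma)$ be the space of maps from its vertices to $\PP^1$ that take different values on adjacent vertices. Put $h^\bullet(\Gamma)=H^\bullet_{\PGL(2)}(\Conf(\Gamma))$. Equivariant cohomology carries a mixed Hodge structure \cite{Deligne} and has Gysin sequences. So purity makes sense for it, and Lemma \ref{lem:gysin} still holds.

\begin{prop}\label{prop:graph}
If $\Gamma$ is connected and not bipartite, then $h^\bullet(\Gamma)$ is pure.
\end{prop}

\begin{proof}
For an edge $e$, the space $\Conf(\Gamma)$ is the complement in $\Conf(\Gamma-e)$ of the smooth divisor $\Conf(\Gamma/e)$, where parallel edges are merged after contraction. Choose a connected spanning subgraph with exactly one cycle, of odd length. If some edge $e$ lies outside it, then $\Gamma-e$ is connected and not bipartite. So is $\Gamma/e$, which receives a surjective graph homomorphism from $\Gamma-e$. We then conclude by Lemma \ref{lem:gysin} and induction on the number of edges. Removing a leaf does not change $h^\bullet$, since the forgetful map is an $\A^1$-bundle. So it remains to treat odd cycles.

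Let $C_m$ be the cycle on $1,\dots,m$, where $C_2$ means a single edge. Let $L_m$ be the path obtained for $m\geq 3$ by deleting the edge $\{m,1\}$. Normalizing $x_1=0$ and $x_2=\infty$ reduces the group to $\C^*$, so $h^\bullet(C_m)$ and $h^\bullet(L_m)$ are algebras over $H^\bullet(B\C^*)=\Z[c]$. Here $c$ has degree $2$ and weight $2$. Removing leaves shows that $h^\bullet(L_m)=\Z[c]$, and the isomorphism is restriction to the fixed point $(0,\infty,0,\infty,\dots)$. We claim:
\begin{itemize}
\item for odd $m$, $h^k(C_m)$ is $\Z(-k)$ if $k$ is even and $0\le k\le m-3$, and is zero otherwise;
\item for even $m$, the even part of $h^\bullet(C_m)$ is $\Z[c]$, while for odd $k$ the group $h^k(C_m)$ is $\Z(-k)$ if $1\le k\le m-3$, and is zero otherwise.
\end{itemize}
This is clear for $m=2$. For $m\ge3$, use the $\Z[c]$-linear Gysin sequence of the divisor $x_m=x_1$:
\[
\cdots\to h^{k-2}(C_{m-1})(-1)\xrightarrow{\ g\ }h^k(L_m)\to h^k(C_m)\to h^{k-1}(C_{m-1})(-1)\to\cdots.
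\]
If $m$ is even, the fixed point is not on the divisor, so $g(1)=0$. For $k\neq 2$ the source of $g$ has weight $2k-2$ and the target has weight $k$. Thus $g=0$. If $m$ is odd, the fixed point lies on the divisor and $\C^*$ acts on the normal line with weight $\pm1$, so $g(1)=\pm c$. Then $g$ maps the even part of $h^\bullet(C_{m-1})$ isomorphically onto the ideal $(c)$, and kills the odd part. The claim follows in both cases.
\end{proof}

\begin{rem}
For odd $m$, the quotient $\Conf(C_m)/\PGL(2)$ is the variety of frieze patterns \cite{MG}, a cluster variety of type $A_{m-3}$. The cohomology of such varieties is studied in \cite{Chapoton,LS}, and we claim no novelty for this case.
\end{rem}

\subsection{Wall-crossing}
We first record an integral version of a lemma from \cite[\S3.11]{AP}.

\begin{lem}\label{lem:blowup}
Let $Z\subseteq Y\subset X$ be smooth closed subvarieties, with $Y$ a divisor. Suppose that $X$ and $Y$ are pure and that $H^\bullet(Y)\to H^\bullet(Z)$ is onto. Let $\widetilde Y$ be the strict transform of $Y$ in $\Bl_ZX$. Then $X^\sharp=\Bl_ZX\setminus\widetilde Y$ is pure.
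\end{lem}

\begin{proof}
The scheme-theoretic preimage $Y^\sharp$ of $Y$ in $X^\sharp$ is a smooth divisor. It is an affine space bundle over $Z$, and its complement is $X\setminus Y$. The residue along $Y^\sharp$ is therefore the composite
\[
H^k(X\setminus Y)\to H^{k-1}(Y)(-1)\to H^{k-1}(Z)(-1)=H^{k-1}(Y^\sharp)(-1).
\]
The first map is onto by Lemma \ref{lem:gysin}, and the second by assumption. By the Gysin sequence, $H^\bullet(X^\sharp)$ embeds in $H^\bullet(X\setminus Y)$, which is pure.
\end{proof}

For the rest of this subsection let $\ba$, $\ba'$ and $I$ be as in (H3), and assume that $I$ has weight exactly $1$ for $\ba'$. If $I=[i,j]$ is an interval and $i,j$ lie in different blocks of $\pi$, put
\[
X=X_\pi(\ba'),\qquad Y=X\cap\Delta_{\{i,j\}},\qquad Z=X\cap\Delta_I.
\]
Both $Y$ and $Z$ have the form $X_{\pi'}(\ba')$. If $Z$ is nonempty, then $I$ is a union of blocks of $\pi$, because every set properly containing $I$ is large.

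\begin{lem}\label{lem:wall}
If $I$ is not an interval, then $X_\pi(\ba)\cong X_\pi(\ba')$. If $I=[i,j]$, then $X_\pi(\ba)$ is empty when $i,j$ lie in the same block of $\pi$, and is isomorphic to $\Bl_ZX\setminus\widetilde Y$ otherwise.
\end{lem}

\begin{proof}
Suppose that $I$ is not an interval. Then closeness is the same for $\ba$ and $\ba'$. The space $M^+_{0,\ba}$ misses $D_I$. Since $I$ is large for $\ba$, its elements are not pairwise close, by Lemma \ref{lem:close}(1). So $M^+_{0,\ba'}$ misses $\Delta_I$, and $\rho$ identifies the two spaces together with their coincidence loci.

Suppose that $I=[i,j]$. Then $\{i,j\}$ is the only pair that is close for $\ba'$ but not for $\ba$. Contracting the component that carries $I$ removes a node which cuts off an interval. It creates only coincidences within $I$, and these are allowed for $\ba'$. Hence
\[
M^+_{0,\ba}=\rho^{-1}(M^+_{0,\ba'})\setminus\Delta_{\{i,j\}}.
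\]
In particular $X_\pi(\ba)$ is empty if $i,j$ lie in the same block. Otherwise, by (H2), $\rho$ restricts on $\Delta_\pi$ to the reduction map for the weights of the blocks. If $I$ is not a union of blocks, this is an isomorphism and $Z$ is empty. If $I$ is a union of blocks, apply (H3) to the weights of the blocks.
\end{proof}

In \cite{AP} the hypothesis of Lemma \ref{lem:blowup} is checked by moving all markings of $I$ to $x_i$. In the presence of small triangles this may create forbidden coincidences, so some other markings must be moved as well.

\begin{lem}\label{lem:onto}
The restriction map $H^\bullet(Y)\to H^\bullet(Z)$ is onto.
\end{lem}

\begin{proof}
We may assume that $Z\ne\emptyset$. All weights refer to $\ba'$. Rotate the labels so that the complement of $I$ is $I^c=\{1,\dots,m\}$; it is large. On $Y$ we have $x_i=x_j$. So every node of a curve in $Y$ cuts off a large interval containing neither $i$ nor $j$, and this interval must lie in $I^c$. In particular, all markings of $I$ lie on one component.

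Let $T$ be the set of $t\in I^c$ that are close to both $i$ and $j$. For $t\in T$, the intervals $[i,t]$ and $[t,j]$ properly contain $I$, so they are large. Hence $[t,i]$ and $[j,t]$ are small, and so are $[t,m]$ and $[1,t]$. This has two consequences:
\begin{enumerate}
\item[(a)] $t$ is close to every other element of $I^c$;
\item[(b)] every large interval contained in $I^c$ contains $t$ in its interior.
\end{enumerate}
If $T\ne\emptyset$, put $p=\min T-1$. By (b), $p\in I^c\setminus T$, and every node of a curve in $Y$ separates $T\cup\{p\}$ from $I$. So the dual graph is a path, possibly a single vertex, and $T\cup\{p\}$ lies on the component $C_0$ at one end.

Let $T'$ be the union of those blocks of $\pi$ that are contained in $T$, and let $s$ be the number of these blocks. Let $Z_0\subseteq Z$ be the locus where $x_t=x_p$ for all $t\in T'$. We define $\phi\colon Y\to Z_0$ on families of curves by replacing $x_k$ with $x_i$ for $k\in I$, and $x_t$ with $x_p$ for $t\in T'$.

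Let us check that this is well defined. Each marking stays on its component. By Lemma \ref{lem:close}(1), it is therefore enough to see that coinciding markings remain pairwise close. This is clear within $I$, and follows from (a) within $I^c$. The new position of any marking in $I^c$ is the old position of some $b\in I^c\setminus T$. As $b$ fails to be close to $i$ or to $j$, this position differs from $x_i=x_j$. So no marking in $I^c$ meets a marking in $I$.

If $s=0$, then $\phi$ is a retraction onto $Z$, and we are done. In general, consider $\phi|_Z\colon Z\to Z_0$. By (a), a point in a fibre is given by placing each of the $s$ blocks of $T'$ anywhere on $C_0$, except at one point. The excluded point is $x_i$ if the curve is smooth, and the unique node of $C_0$ otherwise. So $Z$ is open in the $s$-fold fibre power of the smooth locus of the universal curve over $Z_0$, and $\phi|_Z$ is smooth with fibres $\A^s$. Integration along the fibres gives $H_c^\bullet(Z)\cong H_c^{\bullet-2s}(Z_0)$. By Poincar\'e duality, $\phi|_Z$ induces an isomorphism on homology, hence on cohomology. Since the isomorphism $H^\bullet(Z_0)\to H^\bullet(Z)$ factors through $H^\bullet(Y)$, the lemma follows.
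\end{proof}

\subsection{Proof of purity}
\begin{proof}[Proof of Theorem \ref{thm:three}]
We prove that all $X_\pi(\ba)$ are pure, by induction on the number of large subsets. Decreasing the weights slightly does not change which subsets are small. So we may assume that distinct subsets have distinct weights.

Suppose first that the labels cannot be split into two large sets. Then all curves are smooth. If a block of $\pi$ contains an edge of $\Gamma(\ba)$, then $X_\pi(\ba)$ is empty. Otherwise let $\Gamma$ be obtained from $\Gamma(\ba)$ by identifying the vertices in each block. By Lemma \ref{lem:close}, $\Gamma$ is connected and not bipartite, and $X_\pi(\ba)$ is the quotient of $\Conf(\Gamma)$ by a free action of $\PGL(2)$. It is pure by Proposition \ref{prop:graph}.

Otherwise let $I$ be the large subset of least weight, say $\lambda$. Then $\sum a_i>2\lambda$, so $\ba'=\ba/\lambda$ is again a weight vector. Its small subsets are those of $\ba$, together with $I$, which has weight $1$. All $X_{\pi'}(\ba')$ are pure by induction. Lemmas \ref{lem:wall}, \ref{lem:onto} and \ref{lem:blowup} show that $X_\pi(\ba)$ is pure.

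It remains to prove freedom. Consider a closed stratum of the divisor of nodal curves, and two markings belonging to the same factor in (H1). They are close for $\ba$ exactly when they are close for the weights and the cyclic order of that factor. Indeed, a small interval can contain neither the large set cut off by a node, nor a branch of weight $1$ together with a marking. So the stratum is a product of spaces of the form $M^+_{0,\mathbf b}$, and is pure. Now apply Proposition \ref{prop:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemma \ref{lem:close}(2), $M^\delta_{0,\ba}=M^+_{0,\ba}\setminus\Sigma$, where $\Sigma$ is the union of the loci $\Delta_{\{i,j,k\}}\cap M^+_{0,\ba}$ over all small triangles. If there are none, we are done by Theorem \ref{thm:three}. In general these loci are nonempty, by Lemma \ref{lem:close}(1). They are distinct and irreducible, of codimension two. If there are $\tau$ of them, then $H^4_\Sigma(M^+_{0,\ba},\Q)=\Q(-2)^\tau$, and we have an exact sequence
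\[
H^3(M^+_{0,\ba},\Q)\to H^3(M^\delta_{0,\ba},\Q)\to\Q(-2)^\tau\to H^4(M^+_{0,\ba},\Q).
\]
The outer terms have weights $6$ and $8$. Hence $\Gr_4H^3(M^\delta_{0,\ba})\cong\Q(-2)^\tau$.
\end{proof}

\begin{ex}
Let $\ba=(\frac23,\frac16,\frac23,\frac16,\frac23,\frac16)$. An interval is small when it contains at most one odd label, so $M^+_{0,\ba}$ contains no nodal curves. We may fix $x_1,x_3,x_5$ at $0,1,\infty$. The remaining conditions are $x_2\ne x_5$, $x_4\ne x_1$ and $x_6\ne x_3$, so $M^+_{0,\ba}\cong\A^3$. The only small triangle is $\{2,4,6\}$. Thus $M^\delta_{0,\ba}$ is the complement in $\A^3$ of a closed curve $\PP^1\setminus\{0,1,\infty\}$, and its $H^3$ has weight $4$.
\end{ex}

\subsection{The impure case}
Let $\mathcal P$ be the poset, under reverse inclusion, of nonempty intersections of the loci $\Delta_{\{i,j,k\}}\cap M^+_{0,\ba}$ attached to small triangles. Its least element is $\hat0=M^+_{0,\ba}$. Each element has the form $X_\pi=X_\pi(\ba)$. Let $\widetilde H^\bullet(\hat0,\pi)$ be the reduced rational cohomology of the open interval below $X_\pi$. By convention it is $\Q$ in degree $-2$ for the least element, and $\Q$ in degree $-1$ when the open interval is empty. We obtain a formula of Goresky--MacPherson type.

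\begin{thm}\label{thm:formula}
For every $\ba$ and $k$, there is an isomorphism of graded Hodge structures
\[
\Gr_\bullet H_c^k(M^\delta_{0,\ba})\cong\bigoplus_{X_\pi\in\mathcal P}\ \bigoplus_{u+v+2=k}\widetilde H^u(\hat0,\pi)\otimes H_c^v(X_\pi,\Q).
\]
\end{thm}

\begin{proof}
We use mixed Hodge modules \cite{Saito}. Let $\iota\colon M^\delta_{0,\ba}\to M^+_{0,\ba}$ be the inclusion, and put $d_\pi=\dim X_\pi$. The modules $\mathcal I_\pi=\Q_{X_\pi}[d_\pi]$ are simple, and their underlying perverse sheaves are simple and pairwise nonisomorphic. By Mayer--Vietoris, $\iota_!\Q$ lies in the triangulated subcategory generated by the $\mathcal I_\pi$. So every composition factor of the perverse cohomology $\mathcal H^s={}^p\mathcal H^s(\iota_!\Q)$ is some $\mathcal I_\pi$, with no Tate twist.

By \cite[\S3]{Petersen}, the underlying complex of sheaves has a filtration with one graded piece $\bigoplus_u\widetilde H^u(\hat0,\pi)\otimes\Q_{X_\pi}[-u-2]$ for each element of $\mathcal P$. Different pieces have no composition factor in common. Hence $\mathcal I_\pi$ occurs in $\mathcal H^s$ with multiplicity $\dim\widetilde H^{s-2-d_\pi}(\hat0,\pi)$.

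By Theorem \ref{thm:three} and Poincar\'e duality, $H_c^m(\mathcal I_\pi)=H_c^{m+d_\pi}(X_\pi,\Q)$ is pure of weight $2m$. By induction on the length, the same holds for any module whose composition factors are among the $\mathcal I_\pi$, and $H_c^m$ is exact on such modules. In the spectral sequence
\[
E_2^{m,s}=H_c^m(\mathcal H^s)\implies H_c^{m+s}(M^\delta_{0,\ba},\Q),
\]
every differential changes $m$, and so changes the weight. The sequence degenerates, and the formula follows.
\end{proof}

\begin{rem}
The right-hand side is effectively computable. The proof of Lemma \ref{lem:blowup} gives the relation $P_{X^\sharp}(t)=P_X(t)+t\,(P_Y(t)-P_Z(t))$ between Poincar\'e polynomials. Together with the proof of Proposition \ref{prop:graph}, this determines the Betti numbers of all $X_\pi(\ba)$ recursively.
\end{rem}

\end{document}
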